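\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\GM}{\mathcal{G}}
\newcommand{\Imag}{\operatorname{Im}}

\begin{document}

\title{Tur\'an--Nazarov uncertainty principles for far field splitting and data completion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The far field radiated by several localized time-harmonic sources is modeled by a sum of trigonometric polynomials, each multiplied by a phase factor that encodes a position. We prove that the restriction of such a sum to any set of directions of positive measure controls the whole far field, as well as every component whose center differs from the other centers. No smallness condition is required, and the constants do not grow with the diameter of the configuration, measured in wavelengths. For $s$ Fourier modes radiated from centers at least $\delta\le1$ apart, the logarithm of the worst condition number is of exact order $s^2\log(s/\delta)$. For a single center it is at most of order $s$. Data completion is Lipschitz stable without any separation of the sources and without knowledge of their positions. The positions and amplitudes of point sources depend Lipschitz continuously on limited aperture data, uniformly for large wave numbers.
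\end{abstract}

{\small\noindent Mathematics subject classifications (MSC2020): 35R30, (42A05, 65N21)\\
Short title: Tur\'an--Nazarov principles for far fields}

\section{Introduction}
Two kinds of uncertainty principles are used in signal recovery. Those of Donoho and Stark \cite{DS} guarantee stable recovery of missing data when the product of the sizes of two supports is small. Nazarov's form of Tur\'an's lemma \cite{Naz} needs no such hypothesis. It says that
\begin{equation}\label{eq:Nazarov}
 \sum_{j=1}^s|a_j|\le\Bigl(\frac{C}{|E|}\Bigr)^{s-1}\sup_{t\in E}\Bigl|\sum_{j=1}^sa_je^{\rmi n_jt}\Bigr|
\end{equation}
for every set $E\subset[-\pi,\pi]$ of positive measure, however far apart the distinct integers $n_j$ may be.

For the two-dimensional Helmholtz equation, a source with components near $c_1,\dots,c_I$ radiates the far field
\begin{equation}\label{eq:gamma}
 \gamma(\theta)=\sum_{i=1}^Ie^{-\rmi c_i\cdot\theta}\alpha_i(\theta),\qquad\theta\in S^1 .
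\end{equation}
Suppose that $\gamma$ is observed on $E\subset S^1$. \emph{Far field splitting} asks for the individual $\alpha_i$, and \emph{data completion} asks for $\gamma$ on $\Omega=S^1\setminus E$. Griesmaier and Sylvester \cite{GS} proved uncertainty principles of the first kind for these problems. For trigonometric polynomials $\alpha_i$ of degree $N_i$, their stability estimates require conditions such as
\begin{equation}\label{eq:small}
 (2N_1+1)(2N_2+1)<|c_1-c_2|,\qquad(2N_i+1)|\Omega|<2\pi ,
\end{equation}
and the centers have to be known. For fixed sources of positive size and a fixed missing segment, both conditions fail at high frequency. The numerical example in \cite{GS} already lies outside the range of those estimates.

We prove principles of the second kind. If the $\alpha_i$ have $s$ nonzero Fourier coefficients in total, and the centers are at least $\delta\le1$ apart, then
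\begin{equation}\label{eq:intro}
 \|\alpha_j\|_{l^1}\le\Bigl(\frac{Cs}{\delta|E|}\Bigr)^{Cs^2}\|\gamma\|_{L^2(E)},\qquad j=1,\dots,I .
\end{equation}
The constant depends neither on the orders of the modes nor on how far apart the centers are. For polynomials of degree $N_i$ we obtain an exponent proportional to $I^2+\sum N_i$. For data completion alone the separation can be dropped entirely. This allows us to compare far fields with different centers, so that a priori information on the locations is no longer needed.

The quadratic exponent in \eqref{eq:intro}, which has no counterpart in \eqref{eq:Nazarov}, is optimal. So is the linear dependence on $\sum N_i$. Consequently the number of significant digits needed to split and complete a far field is bounded in terms of the total size of the sources in wavelengths, regardless of the size of the region over which they are spread. For separated point sources it stays bounded as the wave number increases.

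The least squares splitting algorithm goes back to \cite{GHS}. The estimates of \cite{GS} have been extended, under analogous smallness conditions, to three dimensions \cite{GS3}, to electromagnetic and elastic waves \cite{GSem}, and to far field operators \cite{GSch}. Stability estimates for point sources in a fixed domain with full Cauchy data can be found in \cite{EE}. The multidimensional Tur\'an lemma \cite{FM} needs a set of positive area, so it gives no information on a circle. Bourgain and Rudnick \cite{BR} bound exponential sums from below on curves, for frequencies that are lattice points on a circle. The Logvinenko--Sereda and Mizohata--Takeuchi problems (see \cite{GJM} and \cite{Cairo}) concern the same restricted Fourier transform, but ask how much of the energy of a wave can lie in a given subset of the plane.

Our proofs use several classical ideas. Removing one term at a time, and paying for it with a weak type bound for a logarithmic derivative, is Nazarov's method. Differentiation does not preserve the form of the terms in \eqref{eq:gamma}, so we organize the removal with Wronskians, as in \cite{VP,BM}. We count zeros with Voorhoeve's complex Rolle theorem \cite{Voo,KY}. The additional step is to evaluate a quotient of Wronskians at complex directions, where the distances between the centers are magnified. This produces exactly the product of distances that was paid for on the real axis.

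Section~\ref{sec:far} fixes the notation, and section~\ref{sec:UP} contains the uncertainty principles. Their consequences for known and for unknown source locations follow in sections~\ref{sec:LS} and~\ref{sec:blind}. We restore the wave number in section~\ref{sec:cond} and prove sharpness in section~\ref{sec:ex}. Two lemmas from complex analysis are proved in the appendix.

\section{Far fields radiated by sources with several components}\label{sec:far}
We measure lengths in units of $1/k$, where $k$ is the wave number. Up to a normalizing factor, the outgoing solution of $-\Delta u-u=f$ has the far field
\[
 \alpha(\theta)=\int_{\R^2}e^{-\rmi\theta\cdot y}f(y)\,dy,\qquad\theta\in S^1 .
\]
Moving the source by $c$ replaces $\alpha$ by $T_c^*\alpha=e^{-\rmi c\cdot\theta}\alpha$, which explains \eqref{eq:gamma}.

We write $\theta=\theta(t)=(\cos t,\sin t)$ and identify $S^1$ with $[-\pi,\pi]$. As in \cite{GS}, $\|\alpha\|_{l^1}$ is the sum of the moduli of the coefficients of $\alpha$ in the basis $e^{\rmi nt}/\sqrt{2\pi}$, $\|\alpha\|_{l^0}$ is the number of nonzero coefficients, and $l^2(-N,N)$ is the space of trigonometric polynomials of degree at most $N$. By the regularized Picard criterion \cite[section~3]{GS}, the detectable part of the far field of a limited power source in $B_R(0)$ belongs to $l^2(-N,N)$, with $N$ somewhat larger than $R$. A point source has $N=0$.

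Throughout, $E\subset S^1$ is measurable with $|E|>0$. The letter $C$ denotes large absolute constants, which may change from one occurrence to the next. We use the geometric mean
\[
 \GM_E(h)=\exp\Bigl(\frac1{|E|}\int_E\log|h|\Bigr),
\]
and the same notation for subsets of $\CC$ with area measure. Jensen's inequality gives
\begin{equation}\label{eq:Jensen}
 \GM_E(h)\le|E|^{-1/2}\|h\|_{L^2(E)} .
\end{equation}

\section{Uncertainty principles for sums of translated far fields}\label{sec:UP}
In the following three theorems $\gamma=\sum_{i=1}^IT_{c_i}^*\alpha_i$. In the first two, $j$ is fixed and only $c_j$ has to be isolated. The other centers may be arbitrarily close to each other.

\begin{theorem}[Sparse far fields]\label{th:sparse}
Suppose that $\sum_i\|\alpha_i\|_{l^0}\le s$, and that $|c_i-c_j|\ge\delta$ for all $i\ne j$, where $0<\delta\le1$. Then
\begin{equation}\label{eq:sparse}
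 \|\alpha_j\|_{l^1}\le\Bigl(\frac{Cs}{\delta|E|}\Bigr)^{Cs^2}\|\gamma\|_{L^2(E)} .
\end{equation}
\end{theorem}

\begin{theorem}[Non-evanescent far fields]\label{th:split}
Suppose that $\alpha_i\in l^2(-N_i,N_i)$, and let $M=I^2+\sum_iN_i$. If $|c_i-c_j|\ge\delta$ for all $i\ne j$, where $0<\delta\le M$, then
\begin{equation}\label{eq:split}
 \|\alpha_j\|_{L^\infty}\le\Bigl(\frac{CIM}{\delta|E|}\Bigr)^{CM}\|\gamma\|_{L^2(E)} .
\end{equation}
\end{theorem}

\begin{theorem}[Arbitrary centers]\label{th:complete}
Suppose that $\alpha_i\in l^2(-N_i,N_i)$, and let $M=I^2+\sum_iN_i$. Then, for all $c_1,\dots,c_I\in\R^2$,
\begin{equation}\label{eq:complete}
 \|\gamma\|_{L^\infty(S^1)}\le\Bigl(\frac{CI}{|E|}\Bigr)^{CI^2M}\|\gamma\|_{L^2(E)} .
\end{equation}
\end{theorem}

We will apply to $\gamma$ the ordinary differential operator that annihilates the unwanted components, and estimate the result from above and from below. All our far fields are entire functions of $t$. For a meromorphic function $h\not\equiv0$ on $\CC$ and $a\in\CC$ we define the \emph{Voorhoeve index}
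\[
 V_a(h)=\operatorname*{ess\,sup}_{8<r<9}\int_{|t-a|=r}|d\arg h| .
\]
The next two lemmas are classical in substance and are proved in appendix~\ref{app}.

\begin{lemma}\label{lm:index}
\begin{itemize}
\item[(a)] $V_a(h_1h_2^{\pm1})\le V_a(h_1)+V_a(h_2)$, and $V_a(e^\psi)\le C\max_{|t-a|\le9}|\psi'(t)|$ for entire $\psi$.
\item[(b)] If $h$ is not constant, then $V_a(h)\le V_a(h')+2\pi$.
\item[(c)] If $p\not\equiv0$ is a trigonometric polynomial of degree at most $N$, then $V_a(p)\le CN$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lm:local}
Let $Y\ge0$, and let $h\not\equiv0$ be entire with $V_{\rmi y}(h)\le X$ for $0\le y\le Y$. Put
$Q=\{x+\rmi y:\ |x|\le\pi,\ Y\le y\le Y+1\}$.
\begin{itemize}
\item[(a)] $|\{t\in[-\pi,\pi]:|h'(t)/h(t)|>\lambda\}|\le CX/\lambda$ for all $\lambda>0$.
\item[(b)] $\int_Q|h'/h|\,dx\,dy\le CX$.
\item[(c)] If $G\subset Q$ has area at least $1$, then the ratio of any two of the numbers $\max_{[-\pi,\pi]}|h|$, $\GM_E(h)$ and $\GM_G(h)$ is at most $(Ce^Y/|E|)^{CX}$.
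\end{itemize}
\end{lemma}

A \emph{packet} with center $c\in\R^2$, mode $n\in\Z$ and width $N$ is a function
\[
 f=p\,e^{\rmi\phi},\qquad\phi(t)=nt-c\cdot\theta(t),\qquad0\not\equiv p\in l^2(-N,N).
\]
In the following lemmas all packets are taken from a family of at most $J$ packets, and $M$ is at least $J^2$ plus the sum of their widths. We fix a reference phase $\phi_0(t)=n_0t-c_0\cdot\theta(t)$ and put
\[
 \rho(f)=|c-c_0|+|n-n_0| .
\]
If $\beta$ is the polar angle of $c-c_0$, then
\begin{equation}\label{eq:mu}
 \phi_0'(t)-\phi'(t)=n_0-n-|c-c_0|\sin(t-\beta),
\end{equation}
which has modulus at most $|n-n_0|+|c-c_0|e^{|\Imag t|}$.

Let $f_l=p_le^{\rmi\phi_l}$, $l=1,\dots,r$, be linearly independent packets. Each differentiation raises the degree of $p_l$ by at most one. Hence the Wronskians have the form
\[
 W(f_1,\dots,f_l)=P_l\,e^{\rmi(\phi_1+\dots+\phi_l)},\qquad0\not\equiv P_l\in l^2(-M,M),\qquad P_0=1 .
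\]
The monic differential operator of order $l$ that annihilates $f_1,\dots,f_l$ is
\[
 L_lh=\frac{W(f_1,\dots,f_l,h)}{W(f_1,\dots,f_l)},\qquad L_0h=h .
\]
It depends only on the span of $f_1,\dots,f_l$. With $w_l=L_{l-1}f_l=e^{\rmi\phi_l}P_l/P_{l-1}$ we have
\begin{equation}\label{eq:factor}
 L_lh=w_l\Bigl(\frac{L_{l-1}h}{w_l}\Bigr)' ,
\end{equation}
because the right hand side is also monic of order $l$ and annihilates $f_1,\dots,f_l$. For entire $h$ the function
\[
 H_l[h]=e^{-\rmi\phi_0}P_l\,L_lh=e^{-\rmi(\phi_0+\dots+\phi_l)}W(f_1,\dots,f_l,h)
\]
is entire. If $L_{l-1}h\not\equiv0$, then \eqref{eq:factor} becomes
\begin{equation}\label{eq:ratio}
 \frac{L_lh}{L_{l-1}h}=\rmi(\phi_0'-\phi_l')+\frac{H_{l-1}[h]'}{H_{l-1}[h]}-\frac{P_l'}{P_l} .
\end{equation}

The first estimate bounds the index of $H_j[h]$. It is independent of the coefficients of $h$, and of the positions of the packets that have already been removed.

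\begin{lemma}\label{lm:H}
Let $0\le j<r$, and let $h$ lie in the span of $f_1,\dots,f_r$, with $L_jh\not\equiv0$. If $|\phi_l'-\phi_0'|\le\Lambda$ on the disc $|t-a|\le9$ for all $l>j$, then $V_a(H_j[h])\le CJ(M+\Lambda)$.
\end{lemma}

\begin{proof}
Lemma~\ref{lm:index} gives $V_a(e^{-\rmi\phi_0}w_l)\le C(M+\Lambda)$ for $l>j$. Put $v_l=V_a(e^{-\rmi\phi_0}L_lh)$, with $v_l=0$ if $L_lh\equiv0$. By \eqref{eq:factor}, $L_{l-1}h/w_l$ is either constant or has the nonzero derivative $L_lh/w_l$. In both cases lemma~\ref{lm:index} yields
\[
 v_{l-1}\le v_l+C(M+\Lambda),\qquad l>j .
\]
Since $v_r=0$, we get $v_j\le CJ(M+\Lambda)$. Multiplication by $P_j$ adds at most $CM$.
\end{proof}

Next we estimate the cost of removing packets on the real axis.

\begin{lemma}\label{lm:upper}
Let $f_1,\dots,f_m$ be linearly independent packets, and let $g$ be a sum of packets with $\rho\le M$. If $\gamma-g$ lies in the span of $f_1,\dots,f_m$, then
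\begin{equation}\label{eq:upper}
 \GM_E(L_mg)\le\GM_E(\gamma)\prod_{l=1}^m\frac{CJ(M+\rho(f_l))}{|E|} .
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $L_m\gamma=L_mg\not\equiv0$, so that no $L_l\gamma$ vanishes identically. Since $L_m$ does not depend on the order of the packets, we may also assume $\rho(f_1)\ge\dots\ge\rho(f_m)$. Append packets of $g$ to this list until it is a basis for the span of all the packets involved.

Every packet from position $l$ onwards has $\rho\le M+\rho(f_l)$. Lemma~\ref{lm:H} and \eqref{eq:mu} therefore give
\[
 V_0(H_{l-1}[\gamma])\le CJ(M+\rho(f_l)) .
\]
By \eqref{eq:ratio} and lemma~\ref{lm:local}(a), the function $q_l=L_l\gamma/L_{l-1}\gamma$ satisfies
\[
 |\{t\in[-\pi,\pi]:|q_l(t)|>\lambda\}|\le A_l/\lambda,\qquad A_l=CJ(M+\rho(f_l)) .
\]
Thus $\log(|E||q_l|/A_l)$ exceeds $u>0$ on at most a fraction $e^{-u}$ of $E$. Integrating in $u$ shows that $\GM_E(q_l)\le eA_l/|E|$. The result follows from $L_mg=\gamma\,q_1\cdots q_m$.
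\end{proof}

The three theorems are consequences of the following lemma, in which the product in \eqref{eq:upper} is recovered from a lower bound.

\begin{lemma}\label{lm:main}
There is an absolute constant $C_0\ge3$ with the following property. Let $0<\delta\le M$, and let $\gamma$ be the sum of a family of packets that is divided into classes $A$, $B$ and $R$. Assume that
\begin{itemize}
\item the packets in $R$ satisfy $|c-c_0|\ge\delta$;
\item the packets in $B$, if there are any, have width $0$, a common center and distinct modes;
\item either (i) $A$ is a single packet with $\rho=0$, or (ii) all packets in $A$ have mode $n_0$ and satisfy $|c-c_0|\le\delta/(C_0J^3)$.
\end{itemize}
Put $X=M$ in case (i) and $X=JM$ in case (ii). Let $g$ be the sum of the packets in $A$, and let $L_B=\prod_{f\in B}(\frac{d}{dt}-\rmi\phi_f')$, where $\phi_f$ is the phase of $f$. Then
\begin{equation}\label{eq:main}
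 \|L_Bg\|_{L^\infty(S^1)}\le\Bigl(\frac{CJM}{\delta|E|}\Bigr)^{CX}\,\GM_E(\gamma)\prod_{f\in B}(M+\rho(f)) .
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $L_Bg\not\equiv0$. List the packets of $B$ as $f_1,\dots,f_b$, and extend them by packets of $R$ to a basis $f_1,\dots,f_m$ of the span of $B\cup R$. The functions $\phi_1',\dots,\phi_b'$ differ by constants. Hence the factors of $L_B$ commute, $L_b=L_B$, and $P_b$ is constant. We abbreviate $H_l=H_l[g]$ and set
\[
 T=C_0J^2X/\delta\ge3,\qquad Y=\log T .
\]

We claim that, whenever $H_l\not\equiv0$,
\begin{equation}\label{eq:indexH}
 V_{\rmi y}(H_l)+V_{\rmi y}(P_l)\le CX\qquad\text{for }0\le y\le Y,
\end{equation}
with $C$ independent of $C_0$. In case (i) both functions are trigonometric polynomials of degree at most $M$. In case (ii) the packets of $A$ satisfy $T|c-c_0|\le M$, so $|\phi'-\phi_0'|\le e^9M$ on $|t-\rmi y|\le9$. We extend $f_1,\dots,f_l$ by packets of $A$ to a basis of their joint span and apply lemma~\ref{lm:H}. This proves \eqref{eq:indexH}.

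Now let $Q$ be the rectangle from lemma~\ref{lm:local}, which has area $2\pi$. Suppose that $l>b$ and $H_{l-1}\not\equiv0$. Let $c,n,\beta$ belong to $f_l$ as in \eqref{eq:mu}, and put $\mu=\phi_0'-\phi_l'$. For $t=x+\rmi y\in Q$ we have
\[
 |\mu|\ge|\Imag\mu|=|c-c_0|\,|\cos(x-\beta)|\sinh y,\qquad|n-n_0|\le|\mu|+|c-c_0|\cosh y .
\]
Since $T/2\le\cosh y\le2\sinh y$, this implies
\[
 7|\mu|\ge|\cos(x-\beta)|\,\bigl(|n-n_0|+T|c-c_0|\bigr) .
\]
The inequality $|\cos(x-\beta)|\ge1/(4J)$ holds outside a subset of $Q$ of area at most $\pi/(2J)$, and where it holds,
\[
 |\mu|\ge\frac{|n-n_0|+T|c-c_0|}{28J}\ge\frac{C_0JX}{28} .
\]
By lemma~\ref{lm:local}(b) and Chebyshev's inequality, the last two terms in \eqref{eq:ratio}, with $h=g$, together have modulus at most $C_1JX$ outside another set of area at most $\pi/(2J)$. Here $C_1\ge1$ does not depend on $C_0$. We fix $C_0=56C_1$. Using $T|c-c_0|\ge\max(M,|c-c_0|)$, we obtain
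\[
 \Bigl|\frac{L_lg}{L_{l-1}g}\Bigr|\ge\frac{|\mu|}2\ge\frac{M+\rho(f_l)}{112J}
\]
outside a subset of $Q$ of area at most $\pi/J$. In particular $H_l\not\equiv0$.

By induction on $l$ there is a set $G\subset Q$ of area at least $\pi$ on which
\[
 \Bigl|\frac{H_m}{P_m}\Bigr|\ge\Bigl|\frac{H_b}{P_b}\Bigr|\prod_{l=b+1}^m\frac{M+\rho(f_l)}{112J} .
\]
We take geometric means over $G$, and return to the real axis by applying lemma~\ref{lm:local}(c) and \eqref{eq:indexH} to each of $H_m$, $P_m$ and $H_b$. For real $t$ we have $|H_l/P_l|=|L_lg|$, and $P_b$ is constant. Therefore
\[
 \GM_E(L_mg)\ge\Bigl(\frac{CT}{|E|}\Bigr)^{-CX}\|L_Bg\|_{L^\infty(S^1)}\prod_{l=b+1}^m\frac{M+\rho(f_l)}{112J} .
\]
When we compare this with \eqref{eq:upper}, the factors $M+\rho(f_l)$ with $l>b$ cancel. Since $m\le J\le X$, $T\le CJ^3M/\delta$ and $\delta\le M$, we arrive at \eqref{eq:main}.
\end{proof}

In each of the next three proofs we finish by applying \eqref{eq:Jensen}.

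\begin{proof}[Proof of theorem~\ref{th:sparse}]
Regard every nonzero Fourier term of every $\alpha_i$, multiplied by $e^{-\rmi c_i\cdot\theta}$, as a packet of width $0$. Take $J=s$, $M=s^2$ and $c_0=c_j$. Let $A$ consist of one term $g=ae^{\rmi\phi_0}$ of $T_{c_j}^*\alpha_j$, let $B$ contain its other terms, and let $R$ contain the rest. For $f\in B$ we have $\rho(f)=|n-n_0|\ge1$, so on the real axis
\[
 |L_Bg|=|a|\prod_{f\in B}\rho(f)\ge|a|\,(2M)^{-s}\prod_{f\in B}(M+\rho(f)) .
\]
Case (i) of lemma~\ref{lm:main} now bounds $|a|$, and we sum over the terms of $\alpha_j$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{th:split}]
Regard every nonzero $T_{c_i}^*\alpha_i$ as one packet with mode $0$ and width $N_i$. Apply case (i) of lemma~\ref{lm:main} with $J=I$, $g=T_{c_j}^*\alpha_j$ and $B=\emptyset$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{th:complete}]
For $\kappa=0,\dots,I$ let $\delta_\kappa=M(C_0I^4)^{-\kappa}$, and join two indices if their centers are less than $\delta_\kappa$ apart. The partition of $\{1,\dots,I\}$ into connected components gets finer as $\kappa$ increases. Hence it is the same for some pair $\kappa$, $\kappa+1$. The centers within one component are then at most $I\delta_{\kappa+1}=\delta_\kappa/(C_0I^3)$ apart, and those in different components are at least $\delta_\kappa$ apart.

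We use the packets of the previous proof and apply case (ii) of lemma~\ref{lm:main} to each component, with $c_0$ one of its centers, $\delta=\delta_\kappa$ and $B=\emptyset$. Here $X=IM$ and $M/\delta\le(C_0I^4)^I$. Adding the resulting estimates gives \eqref{eq:complete}.
\end{proof}

Because the estimates are uniform in the centers, they carry over to higher dimensions. The exponent remains linear in the degrees, although the number of modes is much larger.

\begin{corollary}\label{cor:dim}
Let $d\ge3$. Theorems~\ref{th:split} and~\ref{th:complete} hold on $S^{d-1}$, for $c_i\in\R^d$ and spherical polynomials $\alpha_i$ of degree at most $N_i$, with constants that depend on $d$.
\end{corollary}

\begin{proof}
In this proof $C$ may depend on $d$. On a subset $E'\subset E$ with $|E'|\ge|E|/2$ we have $|\gamma|^2\le2\|\gamma\|_{L^2(E)}^2/|E|$. Let $\theta_0$ be a maximum point of $|\alpha_j|$, or of $|\gamma|$ in the case of theorem~\ref{th:complete}. Consider the great circles $\theta_0\cos t+v\sin t$, where $v\perp\theta_0$ is a unit vector.

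Surface measure has bounded density with respect to $dt\,dv$. So the vectors $v$ whose circle meets $E'$ in length at least $|E|/C$ have measure at least $|E|/C$. On the other hand, the vectors $v$ for which projection onto the plane of the circle shrinks some nonzero $c_i-c_j$ to less than $\tau$ times its length have measure at most $CI\tau$. For a suitable $\tau=|E|/(CI)$ there is a $v$ in the first set and not in the second.

On this circle $\gamma$ is a planar far field with the same degrees and the projected centers. We apply the planar theorem, with $\tau\delta$ in place of $\delta$.
\end{proof}

\section{$l^2$ corollaries for known source locations}\label{sec:LS}
We first show that the least squares scheme of \cite[section~5]{GS} is stable for all distinct centers and all missing data sets of less than full measure, with an explicit bound.

\begin{theorem}\label{th:LS}
Let $\Omega\subset S^1$ with $|\Omega|<2\pi$, and let $E=S^1\setminus\Omega$. Suppose that any two centers are at least $\delta$ apart, where $0<\delta\le M=I^2+\sum_iN_i$, and let $K$ be $\sqrt{2\pi}$ times the constant in \eqref{eq:split}. For $\gamma^0,\gamma^1\in L^2(S^1)$ the least squares problems
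\[
 \gamma^\kappa\overset{\mathrm{LS}}{=}\beta^\kappa+\sum_{i=1}^IT_{c_i}^*\alpha_i^\kappa,\qquad\alpha_i^\kappa\in l^2(-N_i,N_i),\quad\beta^\kappa\in L^2(\Omega),\quad\kappa=0,1,
\]
have unique solutions, and
\[
 \|\alpha_i^1-\alpha_i^0\|_2\le K\|\gamma^1-\gamma^0\|_2,\qquad\|\beta^1-\beta^0\|_2\le(1+IK)\|\gamma^1-\gamma^0\|_2 .
\]
\end{theorem}

\begin{proof}
Put $u^\kappa=\sum_iT_{c_i}^*\alpha_i^\kappa$. The optimal $\beta^\kappa$ is $(\gamma^\kappa-u^\kappa)|_\Omega$. Hence $u^\kappa|_E$ is the orthogonal projection of $\gamma^\kappa|_E$ onto a fixed finite dimensional subspace of $L^2(E)$, and $\|u^1-u^0\|_{L^2(E)}\le\|\gamma^1-\gamma^0\|_2$. Theorem~\ref{th:split} gives uniqueness and the first estimate. The second follows by the triangle inequality.
\end{proof}

If a source is far from the others, then only its own size appears in the exponent. Unlike \eqref{eq:small}, the hypothesis below is linear in the $N_i$.

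\begin{theorem}\label{th:far}
There is an absolute constant $C_2\ge4\pi^2$ with the following property. Let $\gamma=\sum_iT_{c_i}^*\alpha_i$ with $\alpha_i\in l^2(-N_i,N_i)$, and let $M=I^2+\sum_iN_i$. If $|c_i-c_j|\ge C_2I^2M/|E|^2$ for all $i\ne j$, then
\[
 \|\alpha_j\|_{L^\infty}\le\Bigl(\frac C{|E|}\Bigr)^{CN_j}\Bigl(\frac{CI}{|E|}\Bigr)^{CI}\|\gamma\|_{L^2(E)} .
\]
\end{theorem}

\begin{proof}
Let $g=T_{c_j}^*\alpha_j\not\equiv0$, $c_0=c_j$ and $n_0=0$. From the other components choose a basis $f_1,\dots,f_m$ of their span, and write $\rho_l=\rho(f_l)$. This time we use \eqref{eq:ratio} with $h=g$ on the real axis.

Outside a set of measure $|E|/(4I)$, the first term has modulus at least $\rho_l|E|/(8\pi I)$. The functions $H_{l-1}[g]$ and $P_l$ are trigonometric polynomials of degree at most $M$. By lemma~\ref{lm:local}(a), the other two terms are therefore at most $CIM/|E|$ outside a second set of that measure. If $C_2$ is large, the first term is at least twice as big as these. By induction on $l$ there is $E'\subset E$ with $|E'|\ge|E|/2$ and
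\begin{equation}\label{eq:far}
 |L_mg|\ge|g|\prod_{l=1}^m\frac{\rho_l|E|}{16\pi I}\qquad\text{on }E' .
\end{equation}
Since $\rho_l\ge M$, lemma~\ref{lm:upper} on $E'$ gives $\GM_{E'}(\alpha_j)\le(CI/|E|)^{2I}\GM_{E'}(\gamma)$. It remains to apply lemma~\ref{lm:local}(c) to $\alpha_j$ with $Y=0$, and \eqref{eq:Jensen} to $\gamma$.
\end{proof}

For point sources, the linear exponent of \eqref{eq:Nazarov} is restored for all but a small set of positions, with no separation hypothesis.

\begin{theorem}\label{th:generic}
Let $c_2,\dots,c_I\in\R^2$ and $0<\eta<1$. In every disc of radius one, all points $c_1$ outside a set of area at most $\eta$ satisfy
\begin{equation}\label{eq:generic}
 |a_1|\le\Bigl(\frac{CI}{\eta|E|}\Bigr)^{CI}\Bigl\|\sum_{i=1}^Ia_ie^{-\rmi c_i\cdot\theta}\Bigr\|_{L^2(E)}\qquad\text{for all }a\in\CC^I .
\end{equation}
\end{theorem}

\begin{proof}
Put $M=I^2$, $\delta_1=C_2I^4/|E|^2$ and $\Lambda=4I\delta_1$, and let $c_*$ be the center of the disc. One of the $I$ points $c_*+(3\kappa\delta_1,0)$, $\kappa=1,\dots,I$, has distance at least $\delta_1$ from $c_2,\dots,c_I$. Call it $c'$. The whole disc lies within distance $\Lambda$ of $c'$.

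From the functions $e^{-\rmi c_i\cdot\theta}$, $i\ge2$, choose a basis $f_1,\dots,f_m$ of their span, with centers $z_1,\dots,z_m$. For almost every $t$,
\[
 \Psi(c,t)=e^{\rmi c\cdot\theta(t)}\bigl(L_me^{-\rmi c\cdot\theta}\bigr)(t)
\]
is a polynomial in $c$ of degree at most $m$. By \eqref{eq:far} there is $E'\subset E$ with $|E'|\ge|E|/2$ on which $|\Psi(c',t)|\ge\prod_l(|c'-z_l||E|/16\pi I)$.

Let $U$ be any subset of the disc with area at least $\eta$. Some ray from $c'$ meets $U$ in a set $S$ of length at least $\eta/(2\pi\Lambda)$. Along this ray $\Psi=\Psi(c',t)\prod_\nu(1-\tau/\tau_\nu)$, where $\tau=|c-c'|\le\Lambda$ on $S$. A factor with $|\tau_\nu|\ge2\Lambda$ has modulus at least $1/2$ on $S$. Any other factor has geometric mean over $S$ at least $|S|/(4e\Lambda)$. Averaging the logarithm over $S\times E'$, we find a point $c\in S$ with
\[
 \GM_{E'}(\Psi(c,\cdot))\ge\Bigl(\frac\eta{C\Lambda^2}\Bigr)^I\prod_{l=1}^m\frac{|c'-z_l||E|}{16\pi I} .
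\]
Since $M+|c-z_l|\le CI|c'-z_l|$, lemma~\ref{lm:upper} on $E'$, with $c_0=c$, shows that \eqref{eq:generic} holds for $c_1=c$. The open set where \eqref{eq:generic} fails thus cannot contain any such $U$.
\end{proof}

\section{Corollaries for unknown source locations}\label{sec:blind}
Let $\mathcal M(I,N)$ be the set of all far fields $\sum_{i=1}^IT_{c_i}^*\alpha_i$ with arbitrary centers, $\alpha_i\in l^2(-N_i,N_i)$ and $\sum_iN_i\le N$. Any element of this nonlinear model that fits the observed data also predicts the missing data.

\begin{theorem}\label{th:blind}
Suppose that $\gamma\in L^2(E)$, and that $\gamma^0,\gamma^1\in\mathcal M(I,N)$ satisfy $\|\gamma^\kappa-\gamma\|_{L^2(E)}\le\varepsilon$ for $\kappa=0,1$. Then
\[
 \|\gamma^1-\gamma^0\|_{L^\infty(S^1)}\le\Bigl(\frac{CI}{|E|}\Bigr)^{CI^2(I^2+N)}\varepsilon .
\]
\end{theorem}

\begin{proof}
Apply theorem~\ref{th:complete} to $\gamma^1-\gamma^0\in\mathcal M(2I,2N)$.
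\end{proof}

For point sources we also recover the positions.

\begin{theorem}\label{th:points}
Let $\gamma=\sum_ia_ie^{-\rmi c_i\cdot\theta}$ and $\tilde\gamma=\sum_i\tilde a_ie^{-\rmi\tilde c_i\cdot\theta}$ have at most $I$ terms each. Suppose that within each sum the centers are at least $\delta$ apart, $0<\delta\le1$, and put $\varepsilon=\|\gamma-\tilde\gamma\|_{L^2(E)}$. Then, with $K=(CI/(\delta|E|))^{CI^2}$,
\begin{equation}\label{eq:points}
 |a_j|\min\bigl(\delta,\min_i|c_j-\tilde c_i|\bigr)\le K\varepsilon\qquad\text{for every }j .
\end{equation}
If all amplitudes in both sums exceed $2K\varepsilon/\delta$ in modulus, then the sums have the same number of terms and, after renumbering,
\[
 |c_j-\tilde c_j|\le K\varepsilon/|a_j|,\qquad|a_j-\tilde a_j|\le CIK^2\varepsilon .
\]
\end{theorem}

\begin{proof}
We apply case (i) of lemma~\ref{lm:main} to $\gamma-\tilde\gamma$, with $J=2I$, $M=4I^2$, $g=a_je^{-\rmi c_j\cdot\theta}$, and $\delta/2$ in place of $\delta$. At most one $\tilde c_i$ satisfies $|c_j-\tilde c_i|<\delta/2$. If there is none, we take $B=\emptyset$ and get $|a_j|\le K\varepsilon$. Otherwise $B$ consists of that one term, and \eqref{eq:mu} gives $\|L_Bg\|_{L^\infty}=|a_j||c_j-\tilde c_i|$. This proves \eqref{eq:points}.

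Under the additional hypothesis, \eqref{eq:points} and its counterpart for $\tilde\gamma$ give every center a unique partner at distance less than $\delta/2$. This is the required renumbering. Finally,
\[
 \sum_j(a_j-\tilde a_j)e^{-\rmi\tilde c_j\cdot\theta}=\gamma-\tilde\gamma+\sum_ja_j\bigl(e^{-\rmi\tilde c_j\cdot\theta}-e^{-\rmi c_j\cdot\theta}\bigr)
\]
has $L^2(E)$-norm at most $(1+\sqrt{2\pi}IK)\varepsilon$, and theorem~\ref{th:sparse} bounds its coefficients.
\end{proof}

\section{Conditioning, dynamic range, and wavelength}\label{sec:cond}
In physical units each center $c_i$ is replaced by $kc_i$. For a source of radius $R_i$ we take $N_i=\lceil\frac e2kR_i\rceil$, as in \cite[section~9]{GS}. Let $R=\sum_iR_i$, and let $\ell$ be the smallest distance between two centers. If $kR\ge I^2$, then $M\le4kR$. Choosing $\delta=\min(k\ell,M)$ in theorem~\ref{th:LS} gives
\begin{equation}\label{eq:digits}
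 \log K\le C\,kR\,\log\frac{CI(1+R/\ell)}{|E|} .
\end{equation}
For every geometry and every aperture, the required number of significant digits thus grows at most linearly with the wave number. The rate involves the sum of the radii. Treating all sources as a single source would instead put the radius of a ball enclosing them into the exponent for data completion.

If $\ell\ge CI^2R/|E|^2$, a condition that does not involve $k$, then theorem~\ref{th:far} reduces the rate for the $j$th component to a multiple of its own radius $R_j$. This supports, at all high frequencies, the recommendation in \cite{GS} to combine data completion with splitting.

Point sources behave differently. Once $k\ell\ge1$, theorems~\ref{th:LS} and~\ref{th:points} apply with $\delta=1$, and their constants depend only on $I$ and $|E|$. The error in the $j$th position is at most $K\varepsilon/(k|a_j|)$. Hence the accuracy improves in proportion to the wave number at a fixed dynamic range, on any fixed aperture and over an unbounded search region.

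\section{Two analytic examples}\label{sec:ex}
The first example shows that theorem~\ref{th:sparse} is sharp, even for complete data. Averaging over roots of unity is used in a similar way in Waring's problem for polynomials \cite{NS}.

\begin{example}\label{ex:ring}
Let $n\ge3$, $0<\delta\le n$ and $r=n\delta$. Place point sources with far fields $\alpha_l=1/n$ at $c_l=r\,\theta(2\pi l/n)$, $l=1,\dots,n$. The Jacobi--Anger expansion gives
\[
 \sum_{l=1}^nT_{c_l}^*\alpha_l=\sum_{m\in\Z}(-\rmi)^{mn}J_{mn}(r)e^{\rmi mnt} ,
\]
where $J_\nu$ is the Bessel function. At the origin add a source whose far field cancels the $2n-1$ terms with $|m|<n$. The total far field $\gamma$ uses fewer than $3n$ modes, and all centers are at least $\delta$ apart. Since $|J_{\pm\nu}(r)|\le(r/2)^\nu/\nu!$ for $\nu\ge0$, and $r\le n^2$,
\[
 \|\gamma\|_{L^\infty(S^1)}\le2\sum_{\nu\ge n^2}\frac{(r/2)^\nu}{\nu!}\le4\Bigl(\frac{e\delta}{2n}\Bigr)^{n^2} .
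\]

Let $K(s,\delta,E)$ be the best constant in \eqref{eq:sparse}. For $s\ge9$ we take $n=\lfloor s/3\rfloor$ and obtain $K(s,\delta,E)\ge\frac1{4n}(\frac{2n}{e\delta})^{n^2}$. Together with theorem~\ref{th:sparse} this proves
\[
 \frac1C\,s^2\log\frac s\delta\ \le\ \log K(s,\delta,E)\ \le\ Cs^2\log\frac{Cs}{\delta|E|},\qquad s\ge9,\quad0<\delta\le1 .
\]
The choice $\delta=n/2$ shows that the quadratic exponent persists when the distances between the centers are proportional to $s$.\hfill$\lozenge$
\end{example}

The second example shows that the sum of the radii in \eqref{eq:digits} cannot be replaced by their maximum.

\begin{example}\label{ex:row}
Let $N_i=N\ge I$ and $c_i=(3Ni,0)$, so that the balls $B_N(c_i)$ are disjoint. There are $D=I(2N+1)$ coefficients. We can therefore choose them with $\sum_i\|\alpha_i\|_2^2=1$ so that $\gamma$ vanishes to order $D-1$ at $t=0$. For complex $|t|\le1$,
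\[
 |\gamma(t)|\le\sqrt D\,e^{N+3NI\sinh1}\le e^{3D} ,
\]
and Schwarz's lemma gives $|\gamma|\le e^{3D}\eta^{D-1}$ on $E=[-\eta,\eta]$ for $\eta\le1$.

Here $D/3\le M\le D$, and theorem~\ref{th:split} with $\delta=\min(3N,M)$ gives the constant $(CI/\eta)^{CD}$. For $\eta\le1/(CI)$ the logarithm of the condition number is consequently of exact order $IN\log(1/\eta)$.\hfill$\lozenge$
\end{example}

\section*{Conclusions}
We have proved uncertainty principles for far fields that require no smallness condition on the sources or on the missing data. Three consequences stand out:
\begin{itemize}
\item Splitting and data completion are Lipschitz stable from every set of directions of positive measure, uniformly in the diameter of the configuration.
\item Data completion requires neither separated sources nor known locations.
\item The logarithm of the worst condition number is of order $s^2\log(s/\delta)$ for $s$ arbitrary modes. For non-evanescent far fields it grows at most linearly with $k\sum_iR_i$, and this rate is attained.
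\end{itemize}
We have not decided whether the term $I^2$ in theorem~\ref{th:split} is necessary. Example~\ref{ex:ring} uses modes of high order, and theorems~\ref{th:far} and~\ref{th:generic} give a linear exponent only for well-separated or typical configurations. We do not claim that the powers of $I$ in theorem~\ref{th:complete} are optimal. The results of section~\ref{sec:blind} are stability estimates and do not provide an algorithm for fitting the nonlinear model.

\appendix
\section{Some properties of the Voorhoeve index}\label{app}
\begin{proof}[Proof of lemma~\ref{lm:index}]
Part (a) follows from the definition.

For (b), which is due to \cite{Voo} (see also \cite{KY}), choose $r$ such that $h$ and $h'$ have no zeros or poles on $|t-a|=r$, and put $z(\tau)=h(a+re^{\rmi\tau})$. For each complex $u$ of modulus one, Rolle's theorem shows that the periodic function $\Imag(\bar uz)$ has no more zeros per period than $\Imag(\bar uz')$. Integrating these two counting functions over $u$, Banach's indicatrix formula gives
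\[
 \int|d\arg z|\le\int|d\arg z'|\le\int_{|t-a|=r}|d\arg h'|+2\pi .
\]

For (c), write $p$ as a constant times $e^{\rmi\nu t}$, $|\nu|\le N$, times at most $2N$ factors $e^{\rmi t}-w$. Each of these factors has derivative $\rmi e^{\rmi t}$, so its index is at most $C$ by (a) and (b).
\end{proof}

\begin{proof}[Proof of lemma~\ref{lm:local}]
Fix $y\in[0,Y]$, and let $D_y=\{|t-\rmi y|\le4\}$. Choose $r\in(8,9)$ such that $h$ has no zeros on $|t-\rmi y|=r$ and the variation of $\arg h$ on this circle is at most $X$. By the argument principle, $h$ has $\nu\le X/(2\pi)$ zeros $t_1,\dots,t_\nu$ inside the circle. There we write
\[
 h(t)=e^{\psi(t)}\prod_{l=1}^\nu(t-t_l) .
\]
On the circle, $\Imag\psi$ has variation at most $X+2\pi\nu\le2X$, so it differs from a constant by at most $X$. Schwarz's formula gives $|\psi'|\le CX$ on $D_y$.

Now $h'/h=\psi'+\sum_l(t-t_l)^{-1}$. Part (b) follows by integration, since $Q\subset D_Y$. For part (a) we take $y=0$. The case $\lambda\le CX$ is trivial, and for larger $\lambda$ we use the inequality
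\[
 \Bigl|\Bigl\{t\in\R:\Bigl|\sum_{l=1}^\nu\frac1{t-t_l}\Bigr|>\lambda\Bigr\}\Bigr|\le\frac{C\nu}\lambda ,
\]
which holds for arbitrary complex $t_l$ (see \cite{MF,Naz}). It is the weak type $(1,1)$ estimate for the Hilbert transform, applied to sums of Poisson kernels and point masses.

For (c), let $m(y)=\max_{D_y}\log|h|$. Since $|t-t_l|\le13$ on $D_y$,
\[
 m(y)-CX-\sum_{l=1}^\nu\log\frac{13}{|t-t_l|}\le\log|h(t)|\le m(y),\qquad t\in D_y .
\]
The mean of $\log(13/|t-t_l|)$ is at most $C$ over any subset of $D_y$ of area at least $1$. For $y=0$, its mean over $E$ is at most $\log(C/|E|)$. Hence
\[
 |\log\GM_G(h)-m(Y)|\le CX,\qquad|\log\GM_E(h)-m(0)|\le CX\log(C/|E|) .
\]
Averaging over $D_y\cap D_{y'}$ gives $|m(y)-m(y')|\le CX$ for $|y-y'|\le1$, and so $|m(Y)-m(0)|\le CX(Y+1)$. Finally, $\log\max_{[-\pi,\pi]}|h|$ lies between $\log\GM_E(h)$ and $m(0)$.
\end{proof}

\end{document}
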